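\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Cat}{\mathbf{Cat}_{\infty}}
\newcommand{\cocart}{\mathrm{cocart}}
\newcommand{\Dinj}{\Delta^{\mathrm{inj}}}
\newcommand{\rlim}{\mathrm{lim}^{\mathrm{rlax}}\,}

\title{A short proof of the gluing formula for right-lax limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

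\begin{document}

\begin{abstract}
We give a short proof of Shah's theorem that a sieve-cosieve decomposition of the base of a locally cocartesian fibration induces a recollement of its right-lax limit, with a pointwise formula for the gluing functor. The base may be any $\infty$-category. The main step is to extend a lax section by iterated pushforward. This problem is local on the base, and over a simplex it reduces to transport in a cocartesian fibration over $[1]$. Both right adjoints of the recollement are then cases of one formula, which applies to every convex subcategory of the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sheaf on a space can be recovered from its restrictions to an open subset and to the closed complement, together with one gluing map. Recollements, due to Beilinson--Bernstein--Deligne \cite{BBD} and, for $\infty$-categories, to Lurie \cite[\S A.8]{HA}, axiomatize this situation. When there are more than two strata, the gluing functors compose only up to noninvertible transformations. They form a locally cocartesian fibration $p\colon C\to S$, and the result of gluing is the \emph{right-lax limit}
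\[ \rlim C=\Fun^{\cocart}_{/S}(\sd(S),C) \]
of Ayala--Mazel-Gee--Rozenblyum \cite{AMR17,AMR19}. Here $\sd(S)$ is the $\infty$-category of \emph{strings} in $S$, that is, of conservative functors $[n]\to S$. It lies over $S$ by the last vertex functor $\max$, and the superscript selects the functors that preserve locally cocartesian edges.

The main theorem of \cite{Sha21} regroups the strata into an open and a closed part and computes the functor that glues them. Our purpose is to give a short proof of it, over an arbitrary base. To state it, let $S_0\subset S$ be a sieve and $S_1$ the complementary cosieve, so that no morphism goes from $S_1$ to $S_0$. Let $\sd(S)_{S_0}$ consist of the strings that start in $S_0$. For a string $x$ in $S_1$, let $J_x$ be the $\infty$-category of strings
\[ [a_0\to\cdots\to a_k\to x_0\to\cdots\to x_m],\qquad k\geq 0,\quad a_i\in S_0, \]
obtained by prefixing a string in $S_0$ to $x$ (Construction~\ref{cnstr:J}).

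\begin{thmx}[Shah; proved in \S\ref{sec:proof}]\label{thmA}
Let $p\colon C\to S$ be a locally cocartesian fibration of $\infty$-categories, and let $S_0$ and $S_1$ be as above.
\begin{enumerate}
\item The restriction functor
\[ \Fun^{\cocart}_{/S}(\sd(S)_{S_0},C)\longrightarrow \rlim C|_{S_0} \]
is a trivial fibration. We write $\overline f$ for the essentially unique extension of $f\in\rlim C|_{S_0}$.
\item Suppose that the fibers of $p$ have finite limits and that the pushforward functors preserve them. Suppose also:
\begin{itemize}
\item[$(\ast)$] For every $f\in\rlim C|_{S_0}$ and $x\in\sd(S_1)$, the diagram $\overline f|_{J_x}$ has a limit in $C_{\max(x)}$, and this limit is preserved by pushforward along every morphism out of $\max(x)$.
\end{itemize}
Then the restriction functors $j^*$ and $i^*$ belong to a recollement
\[ \begin{tikzcd}[column sep=4em]
\rlim C|_{S_0} \ar[hook, shift right=1.5]{r}[swap]{j_*} &
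\rlim C \ar[shift right=1.5]{l}[swap]{j^*} \ar[shift left=1.5]{r}{i^*} &
\rlim C|_{S_1} \ar[hook', shift left=1.5]{l}{i_*}
\end{tikzcd} \]
whose right adjoints are given by
\[ (j_*f)(x)\simeq\lim\bigl(\overline f|_{J_x}\bigr)\quad\text{for }x\in\sd(S_1),\qquad
(i_*g)(x)\simeq \ast\quad\text{for }x\in\sd(S)_{S_0}. \]
\item If $S$ is a poset in which every $S^{\leq s}$ is finite, then $(\ast)$ follows from the assumption on finite limits.
\end{enumerate}
\end{thmx}

The case of the posets in (3) is \cite[Thm.~A]{Sha21}. The general case is the form proved in \cite[\S3.2]{Sha21}.

\begin{rem}
Part (1) is the main step, and two observations prove it. First, the statement is local on $S$, so we may take $S=[n]$. Second, if $n\notin S_0$, then passing from $[n-1]$ to $[n]$ replaces the poset $K$ of strings starting in $S_0$ by the cylinder $K\times[1]$. The composite $C\to[n]\to[1]$ that separates the last vertex from the others is a \emph{cocartesian} fibration. So the extension over the cylinder is ordinary cocartesian transport, and the laxness of $p$ causes no difficulty.
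\end{rem}

\begin{rem}
We construct the right adjoint of $\rlim C\to\rlim C|_T$ for any \emph{convex} subcategory $T\subset S$, assuming the analogue of $(\ast)$ (Theorem~\ref{thm:kan}). This takes no more work than the case of a sieve, and it gives $j_*$ and $i_*$ at once.
\end{rem}

\subsection{What is new, and what is borrowed}

The theorem first appeared in work of Quigley and Shah \cite[\S2.2]{QS19}, of which \cite[\S3.2]{Sha21} is a revision. The categories $J_x$ are theirs, as is the plan of first extending to $\overline f$ and then taking a relative right Kan extension. Their proof of (1) treats a general base directly. It introduces $\infty$-categories of paths, relative subdivisions and initial segment functors. It proves a lifting theorem by a filtration in the locally cocartesian model structure, using a flatness criterion for pushouts, and transfers the result to functor categories by a map from paths to paths of paths. The two observations above replace all of this. For (2), they develop relative Kan extensions along general functors and a factorization system on $\sd(S)$. We need only Kan extension from a full subcategory, and the fact that a certain finite poset has a greatest element. We use no result of \cite{QS19} or \cite{Sha21}, and we do not revisit their applications.

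Reduction to simplices is a technique of Ayala--Mazel-Gee--Rozenblyum, who define $\sd$ by left Kan extension from $\Delta$ \cite[Def.~1.15]{AMR17}. Shah uses it too, to prove that right-lax limits are presentable. The one-object case of (1) for posets appears in \cite{AMR19}. So does the recollement for presentable stable fibers over a poset, obtained there from the adjoint functor theorem. That the last fiber is reflective is the classical description of a precofibered category \cite[\S1]{Qui73}, and building a cube by successive reflections is familiar from fracture cubes \cite{ACB14}. Lemma~\ref{lem:fiber}(1) is known, and we give the mapping space proof of \cite[Tags 05J6, 069Z]{Ker}.

More recent work treats the reconstruction of stable $\infty$-categories as lax limits \cite{Hae26,DHST26} and lax Kan extensions for $(\infty,2)$-categories \cite{AHM26}. We do not use it, and we know of no earlier proof of Theorem~\ref{thmA} in this generality other than the original one.

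\section{Locally cocartesian fibrations and strings}

Throughout, $p\colon C\to S$ is a locally cocartesian fibration of $\infty$-categories. Fibers and pullbacks are meant in the homotopy invariant sense, and full subcategories are closed under equivalences.\footnote{In terms of quasi-categories, we take $p$ to be a categorical fibration. This is automatic when $S$ is a poset, and it is also used in \cite{Sha21}, to form Kan extensions relative to $p$.}

\subsection{Definitions and standard facts}

\begin{dfn}[{\cite[Def.~A.8.1]{HA}}]
Let $X$ be an $\infty$-category with finite limits. A \emph{recollement} of $X$ consists of left exact functors $j^*\colon X\to U$ and $i^*\colon X\to Z$ with fully faithful right adjoints $j_*$ and $i_*$, such that $j^*i_*$ is constant at the terminal object and $j^*,i^*$ are jointly conservative. Its \emph{gluing functor} is $i^*j_*$.
\end{dfn}

\begin{rec}
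For $c\in C_s$, $d\in C_t$ and $e\colon s\to t$, let $\Map_C(c,d)_e$ be the fiber of $\Map_C(c,d)\to\Map_S(s,t)$ over $e$. An edge $c\to c'$ over $e$ is \emph{locally cocartesian} if
\[ \Map_{C_t}(c',d)\longrightarrow\Map_C(c,d)_e \]
is an equivalence for all $d\in C_t$. This definition makes sense for any functor to $S$. Such an edge is determined by $c$ and $e$, and if $e$ is an equivalence then so is the edge. To say that $p$ is a locally cocartesian fibration is to say that these edges $c\to e_!c$ always exist. The functors $e_!\colon C_s\to C_t$ are the \emph{pushforward functors}.
\end{rec}

\begin{rec}
We use the following general facts, some of them dual to the cited statements.
\begin{enumerate}
\item[(F1)] Let $E\to[1]$ be a cocartesian fibration and $K$ an $\infty$-category. The pointwise cocartesian transformations span a full subcategory of $\Fun_{/[1]}(K\times[1],E)$ that restricts by an equivalence to $\Fun(K,E_0)$. Every transformation over $[1]$ factors as a pointwise cocartesian one followed by one in $E_1$ \cite[Prop.~3.1.2.1]{HTT}.
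\item[(F2)] Let $B\to S$ be a functor, $A\subset B$ a full subcategory, and $F\in\Fun_{/S}(A,C)$. Suppose that for each object $x\notin A$, the diagram $A_{x/}\to C$ extends to a $p$-limit diagram over $(A_{x/})^{\lhd}\to B\to S$. Then $F$ has an extension $G\in\Fun_{/S}(B,C)$ that carries these cones to $p$-limit diagrams, its \emph{$p$-right Kan extension} \cite[Lem.~4.3.2.13]{HTT}. For every $H\in\Fun_{/S}(B,C)$, the map $\Map(H,G)\to\Map(H|_A,F)$ is an equivalence \cite[Tag 030F]{Ker}.
\item[(F3)] Call $J\to K$ \emph{initial} if $J\times_KK_{/k}$ is weakly contractible for all $k\in K$. Restriction along an initial functor induces equivalences on $\infty$-categories of cones, so it changes neither the existence nor the values of $p$-limits \cite[Thm.~4.1.3.1, Props.~4.1.1.8 and 4.3.1.7]{HTT}.
\item[(F4)] If a diagram in $\Fun_{/S}(B,C)$ has a limit in the fiber of $p$ at each object of $B$, then it has a limit, which is computed pointwise \cite[Tag 06AQ]{Ker}.
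\item[(F5)] The nerve $X\mapsto\Map([\bullet],X)$ embeds $\Cat$ fully faithfully in simplicial spaces, and its values satisfy the Segal condition \cite{JT07}.
\end{enumerate}
\end{rec}

\begin{lem}\label{lem:fiber}
Let $u\colon J^{\lhd}\to C_s$ be a cone, with cone point $o$.
\begin{enumerate}
\item $u$ is a $p$-limit diagram if and only if it is a limit diagram in $C_s$.
\item Let $\eta\colon u\to v$ be a transformation over $e\colon s\to t$, where $v\colon J^{\lhd}\to C_t$. Suppose that $e_!u$ and $v$ are limit diagrams in $C_t$. If $\eta_j$ is locally cocartesian for all $j\in J$, then so is $\eta_o$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Being a $p$-limit diagram means that
\[ \Map_C(c,u(o))_e\longrightarrow\lim_{j\in J}\Map_C(c,u(j))_e \]
is an equivalence for all $c\in C$ and all $e\colon p(c)\to s$. This is the map $\Map_{C_s}(e_!c,u(o))\to\lim_j\Map_{C_s}(e_!c,u(j))$, and every object of $C_s$ has the form $e_!c$.

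(2) By (F1), $\eta$ factors as $u\to e_!u\to v$. The second map is a map of limit diagrams that is an equivalence on $J$. Hence it is an equivalence at $o$.
\end{proof}

\subsection{Barycentric subdivision}

\begin{dfn}
Let $\Dinj$ be the category of the ordinals $[n]$, $n\geq0$, and order-preserving injections. The \emph{subdivision} $\sd(S)$ is the full subcategory of $\Dinj\times_{\Cat}(\Cat)_{/S}$ on the strings. Thus a morphism from $\sigma\colon[m]\to S$ to $\tau\colon[n]\to S$ is an injection $\alpha\colon[m]\to[n]$ with an equivalence $\sigma\simeq\tau\alpha$. The last vertex functor $\max\colon\sd(S)\to S$ sends it to $\tau(\alpha(m)\leq n)$.

An \emph{append edge} is a morphism of $\sd(S)$ lying over an initial segment inclusion $[n-1]\subset[n]$.
\end{dfn}

Faces of strings are strings, so $\sd(S)\to\Dinj$ is a right fibration. This has two consequences.
\begin{itemize}
\item For a string $\tau\colon[n]\to S$, the slice $\sd(S)_{/\tau}$ is the poset $\sd([n])$ of nonempty subsets of $[n]$. It maps to $S$ by $\tau\circ\max$.
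\item On strings with at least two vertices, deleting the last vertex is a functor $\tau\mapsto\tau^-$, and the append edges $\tau^-\to\tau$ form a natural transformation. Indeed, the inclusions $[n-1]\subset[n]$ are natural for injections, and natural transformations lift uniquely along a right fibration.
\end{itemize}

For a full subcategory $T\subset S$, let $\sd(S)_T\subset\sd(S)$ be the full subcategory of strings whose first vertex lies in $T$. The next lemma only unwinds the definition of $\rlim C$, and for posets it is immediate.

\begin{lem}\label{lem:append}
In $\sd(S)$ and in $\sd(S)_T$, the locally $\max$-cocartesian edges are the equivalences and the append edges.
\end{lem}

\begin{proof}
We need only consider edges over a noninvertible morphism $e$. Let $\sigma\colon[m]\to S$ be a string, let $e\colon\sigma(m)\to t$ be noninvertible, and let $\sigma e\colon[m+1]\to S$ be their concatenation. Let $\tau\colon[n]\to S$ be a string ending at $t$. A point of $\Map(\sigma,\tau)_e$ consists of an injection $\alpha\colon[m]\to[n]$, an equivalence $\sigma\simeq\tau\alpha$, and a compatible identification of $e$ with $\tau(\alpha(m)\leq n)$. In particular $\alpha(m)<n$. By the Segal condition, this is the same as an injection $\beta\colon[m+1]\to[n]$ with $\beta(m+1)=n$ and an equivalence $\sigma e\simeq\tau\beta$ fixing $t$.

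Suppose $\sigma e$ is a string. A map of strings lies over an equivalence exactly when it preserves the last vertex, so these data form the space of maps $\sigma e\to\tau$ in the fiber over $t$. Thus the append edge $\sigma\to\sigma e$ is the locally cocartesian lift of $e$. If $\sigma e$ is not a string, there are no such data, and $e$ has no lift starting at $\sigma$. Finally, every append edge has the form $\sigma\to\sigma e$, and $\sigma e$ starts in $T$ whenever $\sigma$ does.
\end{proof}

\begin{rem}
The second case does occur if $S$ has a noninvertible split monomorphism. Then $\max$ is not a locally cocartesian fibration, a point overlooked in \cite[\S3.2.2]{Sha21}. We never use that property of $\max$, so Theorem~\ref{thmA} needs no restriction on $S$.
\end{rem}

\begin{ntn}
For a functor $B\to\sd(S)$, let $L(B)\subset\Fun_{/S}(B,C)$ be the full subcategory of functors that send every edge lying over an append edge to a locally cocartesian edge. By Lemma~\ref{lem:append},
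\[ L(\sd(S))=\rlim C,\qquad L(\sd(S)_T)=\Fun^{\cocart}_{/S}(\sd(S)_T,C),\qquad L(\sd(T))=\rlim C|_T. \]
\end{ntn}

\section{Recollements on right-lax limits}

In this section $T\subset S$ is a full subcategory that is \emph{convex}: if $t\to s\to t'$ are morphisms with $t,t'\in T$, then $s\in T$. Sieves and cosieves are convex, and so is the preimage of a convex subcategory under any functor.

\subsection{Iterated pushforward}

\begin{thm}\label{thm:ext}
The restriction functor $L(\sd(S)_T)\to L(\sd(T))$ is an equivalence.
\end{thm}

\begin{proof}
\emph{Step 1: $S=[n]$.} We induct on $n$. If $T$ is empty or contains $n$, then $\sd([n])_T=\sd(T)$ by convexity, and there is nothing to prove. Otherwise let $K=\sd([n-1])_T$. By induction, it suffices to show that $L(\sd([n])_T)\to L(K)$ is an equivalence. There is an isomorphism
\[ K\times[1]\cong\sd([n])_T,\qquad(\sigma,0)\mapsto\sigma,\quad(\sigma,1)\mapsto\sigma\cup\{n\}. \]
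Under it, the append edges are those of $K\times\{0\}$ together with the edges $\{\sigma\}\times[1]$.

Let $q\colon C\to[n]\to[1]$ be the functor with $q^{-1}(1)=C_n$. An edge $c\to c'$ over $i<n$ is $q$-cocartesian if and only if it is locally $p$-cocartesian, because both conditions say that $\Map_{C_n}(c',d)\to\Map_C(c,d)$ is an equivalence for all $d\in C_n$. In particular, $q$ is a cocartesian fibration. Since $[n]$ is a poset, lying over $[n]$ is a condition on objects. So $L(\sd([n])_T)$ is the full subcategory of $\Fun_{/[1]}(K\times[1],C)$ on the pointwise $q$-cocartesian transformations whose source lies in $L(K)$. By (F1), it restricts by an equivalence to $L(K)$.

\emph{Step 2: general $S$.} For a full subcategory $B\subset\sd(S)$ and a string $\tau$, put $B_{/\tau}=B\times_{\sd(S)}\sd(S)_{/\tau}$. We claim that
\[ \colim_{\tau\in\sd(S)}B_{/\tau}\longrightarrow B \]
is an equivalence. The fiber of $\Map([k],B_{/\tau})\to\Map([k],B)$ over $\beta$ is $\Map(\beta(k),\tau)$. This is a corepresentable functor of $\tau$, so its colimit is contractible. Colimits of spaces commute with taking fibers, so the claim holds levelwise on nerves. It therefore holds in $\Cat$ by (F5).

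It follows that $\Fun_{/S}(B,C)\simeq\lim_\tau\Fun_{/S}(B_{/\tau},C)$. Every edge $\sigma\to\tau$ of $B$ lifts to $B_{/\tau}$, so this restricts to an equivalence
\[ L(B)\simeq\lim_\tau L(B_{/\tau}), \]
natural in $B$. For a string $\tau\colon[n]\to S$, the inclusion $\sd(T)_{/\tau}\subset(\sd(S)_T)_{/\tau}$ is the inclusion $\sd(\tau^{-1}T)\subset\sd([n])_{\tau^{-1}T}$. It induces an equivalence on $L$, by Step 1 applied to $[n]\times_SC\to[n]$. Now take the limit over $\tau$.
\end{proof}

\subsection{The pointwise formula}

\begin{cnstr}\label{cnstr:J}
Let $x\colon[m]\to S$ be a string that does not start in $T$. Let $J_x\subset(\sd(S)_T)_{x/}$ be the full subcategory on the maps $x\to z$ that lie over a final segment inclusion $[m]\subset[k]\star[m]$, $k\geq0$, and for which $z([k])\subset T$. Let
\[ \kappa_x\colon J_x^{\lhd}\longrightarrow\sd(S) \]
be the tautological cone with vertex $x$. All its edges preserve the last vertex, so it is a diagram in the fiber of $\sd(S)$ over $\max(x)$.
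\end{cnstr}

\begin{lem}\label{lem:J}
Let $x$ be a string that does not start in $T$.
\begin{enumerate}
\item The inclusion $J_x\subset(\sd(S)_T)_{x/}$ is initial.
\item If $x=y^-$, then $z\mapsto z^-$ defines an equivalence $J_y\to J_x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\alpha\colon x\to z$ be a map with $z(0)\in T$. Since $\sd(S)_{/z}$ is the poset of faces of $z$, the factorizations of $\alpha$ through an object of $J_x$ form the poset of nonempty subsets of
\[ \{i<\alpha(0):z(i)\in T\}. \]
This set contains $0$, because $x(0)\notin T$. So the poset has a greatest element and is weakly contractible.

(2) Any functor $z\colon[k]\star[m]\to S$ that extends $x$ and restricts on $[k]$ to a string in $T$ is itself a string. Indeed, if some $z(i)\to x(l)$ with $i\in[k]$ were invertible, convexity would give $x(0)\in T$. So $z\mapsto[k]$ is a right fibration $J_x\to\Dinj$ whose fiber over $[k]$ is the space of all such functors. By the Segal condition, this is the space of strings $a\colon[k]\to T$ equipped with a morphism $a(k)\to x(0)$. The same holds for $y$, and $y(0)=x(0)$. Hence $J_y\to J_x$ is a fiberwise equivalence of right fibrations.
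\end{proof}

\begin{thm}\label{thm:kan}
Let $F\in L(\sd(S)_T)$. Suppose that for every string $x$ not starting in $T$, the diagram $F|_{J_x}$ has a limit in $C_{\max(x)}$.
\begin{enumerate}
\item $F$ has a $p$-right Kan extension $G\colon\sd(S)\to C$, and each $G\kappa_x$ is a limit diagram in $C_{\max(x)}$. In particular, $G(x)\simeq\lim F|_{J_x}$.
\item If the pushforward functors preserve these limits, then $G\in L(\sd(S))$.
\item If the hypotheses of \textup{(1)} and \textup{(2)} hold for all $F$, then $F\mapsto G$ is a fully faithful right adjoint to the restriction $L(\sd(S))\to L(\sd(S)_T)$. Consequently $\rlim C\to\rlim C|_T$ has a fully faithful right adjoint, which sends $f$ to the $p$-right Kan extension of its unique extension $\overline f\in L(\sd(S)_T)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{lem:fiber}(1), the limit of $F|_{J_x}$ is a $p$-limit. By Lemma~\ref{lem:J}(1) and (F3), it is also the $p$-limit of $F$ over $(\sd(S)_T)_{x/}$. Apply (F2).

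(2) Let $x\to y$ be an append edge, lying over $e$. The strings $x$ and $y$ have the same first vertex. If it lies in $T$, then $G$ agrees with $F$ on this edge. Otherwise, restrict the natural transformation $z^-\to z$ along $\kappa_y$. Identifying $J_y$ with $J_x$ by Lemma~\ref{lem:J}(2), we obtain a transformation $\kappa_x\to\kappa_y$ over $e$. Its component at the cone point is $x\to y$, and its other components are append edges of $\sd(S)_T$. So $G\kappa_x\to G\kappa_y$ is locally cocartesian away from the cone point. Both $e_!G\kappa_x$ and $G\kappa_y$ are limit diagrams, by (1) and the hypothesis. By Lemma~\ref{lem:fiber}(2), the edge $G(x)\to G(y)$ is locally cocartesian.

(3) The mapping property in (F2) gives the adjunction. Its counit $G|_{\sd(S)_T}\to F$ is an equivalence, so the right adjoint is fully faithful. For the last assertion, compose with the equivalence of Theorem~\ref{thm:ext}.
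\end{proof}

\subsection{The recollement}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(1) The restriction functor is an equivalence by Theorem~\ref{thm:ext} with $T=S_0$. In terms of quasi-categories, it is also a categorical fibration, because $p$ is one and $\sd(S_0)\to\sd(S)_{S_0}$ is an inclusion. So it is a trivial fibration.

(2) For $T=S_0$, the hypotheses of Theorem~\ref{thm:kan}(3) are exactly $(\ast)$. This gives the fully faithful right adjoint $j_*$ and its formula. For $T=S_1$, we have $\sd(S)_T=\sd(S_1)$, and $J_x$ is empty for every string $x$ starting in $S_0$. So the hypotheses only ask for terminal objects preserved by pushforward. This gives the fully faithful right adjoint $i_*$ and its formula.

By (F4), a finite diagram in $L(\sd(S))$ has a pointwise limit in $\Fun_{/S}(\sd(S),C)$. This limit lies in $L(\sd(S))$, by Lemma~\ref{lem:fiber}(2) applied at each append edge. The same holds over $S_0$ and $S_1$. Thus all three right-lax limits have finite limits, and $j^*$ and $i^*$ are left exact. The object $j^*i_*g$ is pointwise terminal, hence terminal.

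Finally, let $\theta$ be a morphism of $L(\sd(S))$ inverted by $j^*$ and $i^*$. Then $\theta_\tau$ is an equivalence whenever $\tau$ has one vertex. For a longer string with last edge $e$, we have $\theta_\tau\simeq e_!\theta_{\tau^-}$. By induction on length, $\theta$ is an equivalence.

(3) Here $J_x$ is the poset of nonempty chains in the finite poset $S_0\cap S^{\leq x(0)}$. So the limits in $(\ast)$ are finite.
\end{proof}

\end{document}
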